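\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\simple}{\mathbf{s}}
\newcommand{\Dl}{\mathbf{\Delta}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sh}{\mathbf{Sh}(\X,\D)}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\colim}{colim}

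\begin{document}

\title{Godement resolutions and acyclic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodr\'{\i}guez Gonz\'alez and Roig characterized the sites and the categories
of coefficients for which the Godement resolution provides fibrant models of
sheaves. We give a short proof of their theorem, in its full generality, from
the axioms of a descent category. Applying the resolution to functors, as in
the method of acyclic models, reduces the main step to one naturality square.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection{} Godement's cosimplicial resolution $G^\bullet$ \cite{Go} is
made of stalks and products, so its use is not confined to abelian sheaves:
Thomason \cite{Th}, for instance, built on it his hypercohomology with
coefficients in spectra. If $\X$ is a site with enough points and the category
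of coefficients $\D$ comes with a homotopy limit $\simple:\Dl\D\lra\D$, every
sheaf $\F$ maps to its \emph{hypercohomology sheaf},
$$
\rho_\F:\F\lra\HH\F=\simple G^\bullet\F \ .
$$
For bounded below complexes of abelian groups, $\simple$ is the total complex
and $\rho_\F$ is a flasque resolution. For other coefficients $\rho_\F$ may
fail to be a resolution, and one wants to know when it is one.

\subsubsection{} Rodr\'{\i}guez Gonz\'alez and Roig gave an answer for
coefficients in any descent category $(\D,\E)$. It involves two classes of
morphisms of sheaves: the class $\Scal$ of those which lie in $\E$ on all
sections, and the class $\W$ of those which lie in $\E$ on all stalks. The
remaining terms are recalled in the text.

\begin{theorem}[{\cite[Theorem 4.3.2]{RR}}]\label{main}
For a site $\X$ and a descent category $(\D,\E)$ subject to
\emph{(G0)--(G2)} of \emph{\ref{hypotheses}}, these four conditions are
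equivalent:
\begin{enumerate}
\item[(1)] $(\Sh,\Scal,\W)$ is a right Cartan-Eilenberg category in which each
$\rho_\F$ is a CE-fibrant model of $\F$.
\item[(2)] $\rho_\F\in\W$ for all sheaves $\F$.
\item[(3)] $\simple$ commutes weakly with stalks.
\item[(4)] All hypercohomology sheaves satisfy Thomason's descent:
$\rho_{\HH\F}\in\Scal$ for all sheaves $\F$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof of this theorem.

\subsubsection{} The difficulty lies in comparing the two morphisms
$$
\HH(\rho_\F),\ \rho_{\HH\F}:\HH\F\lra\HH^2\F \ .
$$
The original proof, the only one we know of in this generality, does so by
moving $\simple$ across the Godement triple $T$. It constructs a transformation
$T\simple\lra\simple T$ and proves that it is compatible with the unit, with
the multiplication and with constant objects \cite[Lemma 4.2.3]{RR}. The last
verification invokes the theorem that $\simple$ becomes a right adjoint after
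localization \cite[Theorem 5.1]{Rod}. The transformation is then iterated, and
the iterates are assembled into a cosimplicial morphism. These data are used to
build two splittings \cite[Lemma 4.2.4]{RR} and, finally, a diagram of iterated
simples relating $\HH(\rho_\F)$ to $\rho_{\HH\F}$.

We never move $\simple$ across $T$. Any functor $K$ on sheaves, with values in
sheaves or in $\D$, has its own hypercohomology
$\widehat K=\simple KG^\bullet$ and a transformation
$\beta^K:K\lra\widehat K$. Since $\beta^K$ is natural in $K$, each of the two
transformations $\alpha=\HH\rho$ and $\alpha=\rho\HH$ gives a commutative square
$$
\xymatrix@C=45pt{
\HH \ar[r]^-{\alpha} \ar[d]_{\beta^{\HH}} & \HH^2 \ar[d]^{\beta^{\HH^2}} \\
\widehat{\HH} \ar[r]^-{\widehat\alpha} & \widehat{\HH^2} }
$$
The left and bottom arrows are equivalences, because of the two standard
contractions of $G^\bullet$. The right arrow does not depend on $\alpha$. So
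$\HH(\rho_\F)$ and $\rho_{\HH\F}$ both have left inverses after inverting
$\Scal$, and one is in $\Scal$ exactly when the other is. This square takes the
place of all the constructions listed above, and the theorem follows from it in
a few lines.

\subsubsection{} Resolving functors by means of a triple is the method of
acyclic models of Barr and Beck \cite{BB}. Guill\'en, Navarro, Pascual and Roig
\cite[\S 6]{GNPR} developed it in Cartan-Eilenberg terms, for cotriples and
chain complexes, and our assertion about $\beta^\HH$ is a cosimplicial form of
the idempotence of their standard construction. The equivalence of (2) and (4)
has its prototype in Bousfield and Kan's result that a space is $R$-good if and
only if its $R$-completion is $R$-complete \cite[I.5]{BK}, which Bousfield
extended to model categories \cite[Proposition 8.5]{Bo}. Finer results on such
completions, not needed here, provide a triple structure up to homotopy
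(\cite{Bo}, \cite{Li}) and a universal property \cite{FI}.

Sections 2 and 3 contain definitions and two standard lemmas, proved here for
completeness. The proof of the theorem occupies Section 4. From \cite{RR} we
keep the plan of comparing $\HH\rho$ with $\rho\HH$ through a morphism out of
$\HH^2$, and the concluding deductions by retracts and 2-out-of-3. Our
contribution is to obtain that morphism, and the properties required of it,
from naturality (Proposition \ref{key}).

\section{Homotopical preliminaries}

We fix here the language in which the theorem is stated, following \cite{Rod},
\cite{GNPR} and \cite{RR}.

\subsection{Descent categories}

\subsubsection{Notations} A class $\E$ of morphisms of a category $\D$ is
\emph{saturated} if it consists of all the morphisms inverted by
$\D\lra\D[\E^{-1}]$. Such a class has the 2-out-of-3 property and is closed
under retracts. We write $\Dl\D$ for the category of cosimplicial objects, $cA$
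for a constant one, and $\mathrm{D}Z$ for the diagonal of a bicosimplicial
object $Z$.

A \emph{homotopy} between two cosimplicial morphisms $Y'\lra Y$ is a family of
morphisms $h_a:Y'^n\lra Y^n$, indexed by the monotone maps $a:[n]\to[1]$,
$n\geq0$, such that
$$
h_a\circ Y'(v)=Y(v)\circ h_{av}\qquad\text{for all monotone } v:[m]\to[n] \ ,
$$
and such that $a\equiv0$ and $a\equiv1$ give the two morphisms. Every functor,
applied degreewise, preserves homotopies and hence homotopy equivalences. If
$\D$ has finite products, a homotopy is the same as a morphism
$Y'\lra Y^{\Dl[1]}$, where $(Y^{\Dl[1]})^n=\prod_{a:[n]\to[1]}Y^n$. Its ends
are obtained by composing with the projections $e_0,e_1:Y^{\Dl[1]}\lra Y$
induced by $d^0,d^1:[0]\to[1]$.

\begin{definition} A \emph{descent category} is a category $\D$ with finite
products, together with a saturated class $\E$ stable under finite products and
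a \emph{simple} functor $\simple:\Dl\D\lra\D$, such that:
\begin{enumerate}
\item[(S1)] $\simple$ preserves finite products up to $\E$.
\item[(S2)] For bicosimplicial $Z$ there is a natural morphism
$\mu:\simple_m\simple_nZ^{m,n}\lra\simple\mathrm{D}Z$ in $\E$. The subscripts
show the index on which $\simple$ acts.
\item[(S3)] There is a natural morphism $\lambda_A:A\lra\simple cA$ in $\E$,
compatible with $\mu$ as in \cite[(1.2)]{Rod}.
\item[(S4)] $\simple f\in\E$ whenever $f$ is degreewise in $\E$.
\item[(S5)] $\simple$ takes $e_0:(cA)^{\Dl[1]}\lra cA$ into $\E$, for all
$A\in\D$.
\end{enumerate}
\end{definition}

We adopt the standing conventions of \cite[Remark 2.1.2]{RR}: $\mu$ and
$\lambda$ are natural transformations rather than zigzags, and $\simple$
preserves limits. The compatibility in (S3) will not be used.

\subsubsection{} We need only the following consequences of the axioms (cf.\
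\cite[Proposition 1.5]{Rod}).

\begin{lemma}\label{descent}
\emph{(i)} If $f$ is a bicosimplicial morphism and $\simple_nf^{m,n}\in\E$ for
each $m$, then $\simple\mathrm{D}f$ and $\simple_n\simple_mf^{m,n}$ are in $\E$.

\emph{(ii)} $\simple$ takes homotopy equivalences into $\E$.
\end{lemma}

\begin{proof}
(i) By (S4), $\simple_m\simple_nf^{m,n}\in\E$. Apply (S2) to $f$ and to its
transpose, which has the same diagonal.

(ii) The projection $e_0:Y^{\Dl[1]}\lra Y$ is the diagonal of the
bicosimplicial morphism whose $m$-th row is $e_0:(cY^m)^{\Dl[1]}\lra cY^m$. So
$\simple e_0\in\E$ by (S5) and (i). As $e_0$ and $e_1$ have a common section,
$\simple e_0=\simple e_1$ in $\D[\E^{-1}]$. Hence homotopic morphisms have the
same simple in $\D[\E^{-1}]$, and we conclude by saturation.
\end{proof}

\subsection{Cartan-Eilenberg categories}

\subsubsection{} Let $\C$ be a category with two classes of morphisms
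$\Scal\subset\W$, and write $[-,-]$ for morphisms in $\C[\Scal^{-1}]$.

\begin{definition} An object $M$ is \emph{CE-fibrant} if $[-,M]$ takes the
morphisms of $\W$ to bijections. A \emph{CE-fibrant model} of $A$ is a morphism
$A\lra M$ of $\C[\Scal^{-1}]$ with CE-fibrant target and invertible image in
$\C[\W^{-1}]$. If all objects have one, $(\C,\Scal,\W)$ is a \emph{right
Cartan-Eilenberg category}.
\end{definition}

\section{Categories of sheaves}

In this section we recall the Godement triple and the two contractions of its
cosimplicial resolution.

\subsection{Global and local equivalences}

\subsubsection{}\label{hypotheses} From now on, $(\D,\E)$ is a descent category
and we assume:
\begin{enumerate}
\item[(G0)] $\X$ is a Grothendieck site and $X$ is a conservative set of points
of $\X$.
\item[(G1)] $\D$ has all products and all filtered colimits.
\item[(G2)] Products and filtered colimits of morphisms of $\E$ are in $\E$.
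\end{enumerate}
Let $\C=\Sh$ be the category of sheaves with values in $\D$, and write
$\Gamma_U\F=\F(U)$. A \emph{neighbourhood} $(U,u)$ of a point $x$ is an object
$U\in\X$ with an element $u$ of its fibre $U_x$ at $x$. The \emph{stalk} of
$\F$ is the filtered colimit $x^*\F=\colim_{(U,u)}\F(U)$, and we denote its
structure morphisms by $g_u:\Gamma_U\lra x^*$.

Define $p^*:\C\lra\D^X$ and $p_*:\D^X\lra\C$ by
$$
p^*\F=(x^*\F)_{x\in X}\ ,\qquad
(p_*A)(U)=\prod_{x\in X}\ \prod_{u\in U_x}A_x \ .
$$
Here $p_*A$ is a sheaf because, for any $B\in\D$, the functor $\D(B,-)$ turns
it into a product of skyscraper sheaves of sets. A morphism $\F\lra p_*A$
consists of \emph{components} $\F(U)\lra A_x$, one for each $x$ and each
$(U,u)$, compatible with restrictions. The same data define a morphism
$p^*\F\lra A$. Thus $p^*$ is left adjoint to $p_*$, and $T=p_*p^*$ is a triple
on $\C$ whose unit has components $g_u$.

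\subsubsection{} A morphism $f$ of $\C$ is a \emph{global equivalence},
$f\in\Scal$, if all $\Gamma_Uf$ are in $\E$. It is a \emph{local equivalence},
$f\in\W$, if $x^*f\in\E$ for all $x\in X$. Each class consists of the morphisms
inverted by a family of functors $\C\lra\D[\E^{-1}]$, so both are saturated.
The two halves of (G2) give
\begin{equation}\label{SW}
\Scal\subset\W\qquad\text{and}\qquad T(\W)\subset\Scal \ .
\end{equation}
Since $\simple$ preserves limits, applying it on each $U$ takes cosimplicial
sheaves to sheaves. With $\lambda$ also defined on each $U$, axioms (S3), (S4)
and Lemma \ref{descent} hold in $(\C,\Scal)$, as one sees by taking sections.

\subsection{The cosimplicial Godement resolution}

\subsubsection{} Like any triple, $T$ defines a functor $J\mapsto T^J$ from
finite totally ordered sets to endofunctors of $\C$ \cite[VII.5--6]{ML}. Here
$T^J$ is the $|J|$-fold iterate of $T$, concatenation of ordered sets goes to
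composition of functors, and the maps $\emptyset\to[0]$ and $[1]\to[0]$ go to
the unit and the multiplication. The \emph{Godement resolution} is
$G^n=T^{[n]}=T^{n+1}$. Its coaugmentation
$\eta^\bullet_\F:c\F\lra G^\bullet\F$ is induced by the maps $\emptyset\to[n]$.

\begin{lemma}\label{contractions}
The morphisms $T\eta^\bullet_\F:cT\F\lra TG^\bullet\F$ and
$\eta^\bullet_{T\F}:cT\F\lra G^\bullet T\F$ are homotopy equivalences.
\end{lemma}

\begin{proof}
Let $J_n$ be $[n]$ with a least element $*$ adjoined, and extend each
$v:[m]\to[n]$ by $v(*)=*$. Then $TG^n=T^{J_n}$, and $T\eta^n$ is induced by the
inclusion $i:\{*\}\to J_n$. The projection $q:J_n\to\{*\}$ satisfies $qi=\id$.
For $a:[n]\to[1]$, let $h_a:J_n\to J_n$ send $a^{-1}(0)$ to $*$ and fix all
other elements. These maps are monotone and satisfy $h_av=vh_{av}$, and the
constant maps $a$ give $iq$ and $\id$. So they induce the required homotopy.
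For $\eta^\bullet_{T\F}$, adjoin a greatest element instead and collapse
$a^{-1}(1)$ onto it.
\end{proof}

\section{Cartan-Eilenberg categories of sheaves}

We now apply the Godement resolution to functors, and deduce Theorem
\ref{main}.

\subsection{Hypercohomology of functors}

\subsubsection{} Let $K$ be any functor $\C\lra\C$ or $\C\lra\D$. A natural
transformation between such functors is called an \emph{equivalence} if its
values lie in $\Scal$ or in $\E$, respectively.

\begin{definition} The \emph{hypercohomology} of $K$ is the functor
$\widehat K\F=\simple(KG^\bullet\F)$, equipped with the natural transformation
$$
\beta^K:K\lra\widehat K\ ,\qquad
\beta^K_\F=\simple(K\eta^\bullet_\F)\circ\lambda_{K\F} \ .
$$
For $K=\id_\C$ we write $\HH=\widehat{\id}$ and $\rho=\beta^{\id}$.
\end{definition}

These $\HH$ and $\rho$ are the ones in Theorem \ref{main}. By \eqref{SW}, each
$G^n$ takes $\W$ into $\Scal$, so (S4) gives
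\begin{equation}\label{HW}
\HH(\Scal)\subset\HH(\W)\subset\Scal \ .
\end{equation}
A natural transformation $\alpha:K\lra L$ induces
$\widehat\alpha:\widehat K\lra\widehat L$, where
$\widehat\alpha_\F=\simple(\alpha_{G^\bullet\F})$. Since $\alpha$ and $\lambda$
are natural,
\begin{equation}\label{square}
\beta^L\circ\alpha=\widehat\alpha\circ\beta^K \ .
\end{equation}

\begin{lemma}\label{three}
The transformations $\rho T$, $\beta^{x^*}$ (for $x\in X$) and $\beta^{\HH}$
are equivalences.
\end{lemma}

\begin{proof}
By (S3) we may disregard $\lambda$. By Lemmas \ref{contractions} and
\ref{descent}(ii), $\simple(\eta^\bullet_{T\F})$ is an equivalence, and so is
$\simple(KT\eta^\bullet_\F)$ for every $K$. The first fact is the assertion
about $\rho T$.

By a triangle identity, $x^*$ is a retract of $x^*T$. So
$\simple(x^*\eta^\bullet_\F)$ is a retract of
$\simple(x^*T\eta^\bullet_\F)\in\E$, which settles $\beta^{x^*}$.

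Finally, $G^m=T^mT$, so $\simple_n(G^m\eta^n_\F)\in\Scal$ for each $m$. By
Lemma \ref{descent}(i),
$\simple(\HH\eta^\bullet_\F)=\simple_n\simple_m(G^m\eta^n_\F)$ is in $\Scal$,
which settles $\beta^\HH$.
\end{proof}

\subsection{The hypercohomology sheaf}

\subsubsection{} Here is the main step.

\begin{proposition}\label{key}
Let $\kappa=\beta^{\HH^2}$. For every sheaf $\F$, both
$\kappa_\F\circ\HH(\rho_\F)$ and $\kappa_\F\circ\rho_{\HH\F}$ are global
equivalences.
\end{proposition}

\begin{proof}
Put $\G=G^n\F=T(T^n\F)$. Then $\rho_\G\in\Scal$ by Lemma \ref{three}, and
$\HH(\rho_\G)\in\Scal$ by \eqref{HW}. Also $\rho_{\HH\G}\in\Scal$, because
$\rho_{\HH\G}\circ\rho_\G=\HH(\rho_\G)\circ\rho_\G$. So if
$\alpha:\HH\lra\HH^2$ is either $\HH\rho$ or $\rho\HH$, then $\widehat\alpha$
is an equivalence by (S4). By \eqref{square} and Lemma \ref{three}, so is
$\kappa\circ\alpha=\widehat\alpha\circ\beta^\HH$.
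\end{proof}

\begin{corollary}\label{fibrant}
Every hypercohomology sheaf $\M=\HH\F$ is CE-fibrant.
\end{corollary}

\begin{proof}
By \eqref{HW}, $\HH$ and $\rho$ pass to $\C[\Scal^{-1}]$. There $\rho_\M$ has a
left inverse $r$, by Proposition \ref{key}. The maps
$$
[\G,\M]\lra[\HH\G,\HH\M]\lra[\G,\M]\ ,\qquad
f\mapsto\HH f\ ,\quad h\mapsto r\circ h\circ\rho_\G \ ,
$$
are natural in $\G$, and their composite is the identity because
$r\circ\HH f\circ\rho_\G=r\circ\rho_\M\circ f=f$. The functor
$[\HH(-),\HH\M]$ takes $\W$ to bijections by \eqref{HW}. Hence so does its
retract $[-,\M]$.
\end{proof}

\subsection{Characterization}

\subsubsection{} It remains to spell out condition (3). Since
$\Gamma_U\HH=\widehat{\Gamma_U}$, the transformations
$\widehat{g_u}:\Gamma_U\HH\lra\widehat{x^*}$ induce, on the colimit over the
neighbourhoods of $x$, a natural transformation
$$
\theta^x:x^*\HH\lra\widehat{x^*}\ ,\qquad
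\theta^x_\F:x^*\simple G^\bullet\F\lra\simple\,x^*G^\bullet\F \ .
$$

\begin{definition} The functor $\simple$ \emph{commutes weakly with stalks} if
$\theta^x$ is an equivalence for all $x\in X$.
\end{definition}

This agrees with \cite[Definition 4.3.1]{RR}. The morphism used there is
adjoint to the morphism
$\simple G^\bullet\F\lra\simple p_*p^*G^\bullet\F\cong
p_*\simple p^*G^\bullet\F$ induced by the unit of $T$, whose components are
precisely the $\widehat{g_u}$.

As $\beta^{\Gamma_U}=\Gamma_U\rho$, equation \eqref{square} for $\alpha=g_u$
reads $\beta^{x^*}\circ g_u=\widehat{g_u}\circ\Gamma_U\rho$. Passing to the
colimit,
\begin{equation}\label{triangle}
\beta^{x^*}=\theta^x\circ x^*\rho \ .
\end{equation}

\subsubsection{} We can now conclude.

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
$(1)\Leftrightarrow(2)$. By Corollary \ref{fibrant}, $\rho_\F$ is a CE-fibrant
model if and only if it is invertible in $\C[\W^{-1}]$. As $\W$ is saturated,
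this means that $\rho_\F\in\W$.

$(2)\Leftrightarrow(3)$. By Lemma \ref{three}, $\beta^{x^*}$ is an equivalence.
So \eqref{triangle} shows that $x^*\rho_\F\in\E$ if and only if
$\theta^x_\F\in\E$.

$(2)\Leftrightarrow(4)$. By Proposition \ref{key} and 2-out-of-3,
$$
\rho_{\HH\F}\in\Scal\iff\kappa_\F\in\Scal\iff\HH(\rho_\F)\in\Scal \ .
$$
It is therefore enough to show that a morphism $f$ is in $\W$ if and only if
$\HH f\in\Scal$. One implication is \eqref{HW}. For the other,
\eqref{triangle} shows that $(\beta^{x^*})^{-1}\circ\theta^x$ is a natural left
inverse of $x^*\rho:x^*\lra x^*\HH$ in $\D[\E^{-1}]$. So in that category
$x^*f$ is a retract of $x^*\HH f$. If $\HH f\in\Scal\subset\W$, the latter is
invertible, and hence $x^*f\in\E$ for all $x\in X$.
\end{proof}

\begin{remark} Since no relation between $T$ and $\simple$ was used, the
argument applies to any triple $T$ on a descent category $(\C,\Scal)$ such that
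$T(\Scal)\subset\Scal$, whether or not $\simple$ preserves limits. With
$\W=T^{-1}\Scal$, conditions (1), (2) and (4) are still equivalent. Indeed,
$\W$ is saturated and \eqref{SW} holds, and stalks were needed only to see that
$\HH f\in\Scal$ implies $f\in\W$. For this, use \eqref{square} once more:
$\beta^{T\HH}\circ T\rho=\widehat{T\rho}\circ\beta^T$. Here $\beta^T$ is an
equivalence by Lemmas \ref{contractions} and \ref{descent}(ii), and
$\widehat{T\rho}$ is one by (S4), because $\rho T$ is. So $Tf$ is a retract of
$T\HH f$ in $\C[\Scal^{-1}]$, and $\HH f\in\Scal$ implies $Tf\in\Scal$.
\end{remark}

\end{document}
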